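\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\kB}{\mathcal B}
\newcommand{\kC}{\mathcal C}
\newcommand{\kD}{\mathcal D}
\newcommand{\kH}{\mathcal H}
\newcommand{\kL}{\mathcal L}
\newcommand{\kN}{\mathcal N}
\newcommand{\kO}{\mathcal O}
\newcommand{\kQ}{\mathcal Q}
\newcommand{\kU}{\mathcal U}
\newcommand{\sys}{\mathbf s}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Energy Drift and the Nonexistence of\\
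Nonholonomic Analogues of Symplectic Integrators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A symplectic integrator solves a modified Hamiltonian system to all orders
in the time step, and so it nearly conserves energy. We prove that this has
no nonholonomic analogue. We consider the analytic, translation invariant
one-step methods, of any order, that are exact for free motion and compute
a step from finitely many values, derivatives, and integrals of the data
along curve segments. Suppose such a method is symplectic, or merely
conjugate symplectic, on the leaves of a holonomic constraint. Then there
is an open set of nonholonomic particles, arbitrarily near the free
particle in a plane, on which its energy error grows linearly and without
bound, for every small time step and an open set of initial states. The
method therefore has no modified energy, and no modified nonholonomic
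system. The proof continues the conservation laws analytically in the wave
vectors of the data, out to the frequencies that the method aliases.
\end{abstract}

\section{Introduction}

A \emph{nonholonomic system} with linear constraints is specified by
\begin{enumerate}
\item a manifold $\kQ$ of configurations;
\item a Lagrangian $L\colon T\kQ\to\RR$;
\item a distribution $\kD\subset T\kQ$ of allowed velocities.
\end{enumerate}
Its motions obey the Lagrange--d'Alembert principle, and they conserve the
energy $E$ of $L$. The \emph{discrete Lagrange--d'Alembert integrators} of
Cort\'es and Mart\'inez~\cite{CM} use a discrete Lagrangian $L_d$ and a
discrete constraint $\kD_d\subset\kQ\times\kQ$, and take a step of length
$h$ by solving
\begin{equation}\label{eq:DLA}
 D_2L_d(q_{n-1},q_n)+D_1L_d(q_n,q_{n+1})\in\operatorname{ann}\kD_{q_n},
 \qquad (q_n,q_{n+1})\in\kD_d.
\end{equation}
If $\kD$ is integrable and $\kD_d$ consists of pairs in a common leaf, then
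\eqref{eq:DLA} is symplectic on each leaf. Backward error analysis shows
that it is formally the flow of a modified Hamiltonian, and this accounts
for its near conservation of energy over very long times~\cite{HLW}.

McLachlan and Scovel~\cite{MS} asked in 1996 for the correct analogue of
symplectic integration when $\kD$ is not integrable. There have been many
proposals. McLachlan and Perlmutter~\cite{MP} studied reversible versions
of~\eqref{eq:DLA}. Cuell and Patrick~\cite{CP} built the theory on curve
segments, allowed a nonclosed one form in place of $dL_d$, and proved
symplecticity in the holonomic case. They sought discrete models as
faithful to the physics as the continuous ones, and left the analysis of
the nonholonomic integrators open. Methods of arbitrary order are
in~\cite{MdDS}, and an exact discrete theory is in~\cite{AMM}. Energy can
be conserved by discrete gradients~\cite{CFHM}, which give up
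symplecticity in the holonomic case, or by varying the time
step~\cite{Cortes}. The interpolation theorem of~\cite{JS} gives a
nonautonomous perturbation, with no conserved energy. Modin and
Verdier~\cite{MV} traced the good behavior seen on standard test problems
to reversible integrability, and found numerically that each of the methods
they tested fails on some perturbed problem. Further methods have since
been proposed which do well on such a problem~\cite{AFMM}. These works do
not decide whether some integrator is symplectic for holonomic systems and
free of energy drift for all nonholonomic ones.

In this article we show that there is none, in a class of \emph{finite}
integrators which places no bound on the order or the number of stages,
and which permits implicit equations, derivatives of the data, and exact
integrals along curve segments. No variational principle or Runge--Kutta
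form is assumed. If a finite integrator is symplectic or conjugate
symplectic in the holonomic case, then, for an open set of nonholonomic
systems and initial states,
\[
 E_n-E_0=\gamma h^p\,t_n\bigl(1+O(h)\bigr)+O(h),\qquad t_n=nh,\quad\gamma\ne0,
\]
for all small $h$ and \emph{all} $n\ge0$ (Theorem~\ref{thm:main}). This
already happens for a particle under gravity with one linear constraint. It
follows that no modification of the Lagrangian, the constraint
distribution, and the coordinates can supply a nonholonomic backward error
analysis (Corollary~\ref{cor:main}). In this sense the question of
McLachlan and Scovel has a negative answer. The result is a nonholonomic
counterpart of the theorem of Ge and Marsden~\cite{GM}. That theorem
obstructs exact conservation of energy, whereas here even approximate
conservation fails.

Averages over periodic orbits were used to detect drift in particular
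methods in~\cite{FHP,HMS}. For a general method the order of the first
nonzero average is unknown, so it cannot be found by Taylor expansion in
$h$. We expand instead in Fourier modes of the data. The coefficients are
meromorphic in the wave vectors, and their poles, at frequencies which the
time step cannot distinguish from zero, have a form independent of the
method. Symplecticity and absence of drift impose incompatible conditions
on these poles, unless the poles are absent, and a rank argument shows that
a finite method cannot remove them. The use of small divisors to exclude
integrals is due to Poincar\'e~\cite{Poincare}. The multilinear recursion,
and the extraction of conservation laws from its poles, are modeled on the
theory of scattering amplitudes~\cite{BG,Weinberg}.

Some notations: $\TT=\RR/2\pi\ZZ$, the standard basis of $\RR^2$ is
$e_1,e_2$, and $\one$ is an identity matrix. The dot product on $\CC^2$ is
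bilinear, and $w^\parallel=e_1\cdot w$, $w^\perp=e_2\cdot w$. A
\emph{formal series} is a formal power series in $h$, and compositions
involving such series are defined by Taylor expansion. Lie derivatives are
denoted by $\kL$.

\section{Constrained particles and finite integrators}

\subsection{Continuous systems}

Let $\kQ=\TT^2\times\RR=\{(x,z)\}$. A function $V\colon\TT^2\to\RR$ and a
map $A\colon\TT^2\to\RR^2$ determine
\[
 L=\tfrac12\bigl(|\dot x|^2+\dot z^2\bigr)-V(x)-z,\qquad
 \kD=\{\dot z=A(x)\cdot\dot x\}.
\]
We call $\sys=(V,A)$ a \emph{system}. Let $\kB$ be the real Banach space of
systems which extend to bounded holomorphic functions on
$|\operatorname{Im}x|<1$, with the supremum norm. For $c\in\RR^2$ we write
$\sys+c=(V,A+c)$.

In the coordinates $(x,z,v)$ on $\kD$, the Lagrange--d'Alembert equations
are
\begin{equation}\label{eq:LdA}
 \dot x=v,\qquad \dot z=A\cdot v,\qquad
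 (\one+AA^\top)\dot v=-\nabla V-(1+v\cdot DA\,v)A,
\end{equation}
and they conserve
\[
 E=\tfrac12|v|^2+\tfrac12(A\cdot v)^2+V+z.
\]
The equations for $(x,v)$ do not involve $z$, and we call them the
\emph{reduced equations}. The constraint is integrable if and only if
$\partial_1A_2=\partial_2A_1$. If $A=0$, its leaves are the level sets of
$z$, and $\ddot x=-\nabla V$ on each of them. The system $\sys=0$ is the
free particle in a horizontal plane.

\subsection{Discrete systems}

An integrator need only be defined for systems near $0$ and velocities near
$e_1$. Let $j^m\sys(x)$ be the list of derivatives of $\sys$ at $x$ of
orders $0,\ldots,m$.

\begin{definition}\label{def:finite}
A \emph{finite integrator} is given by a \emph{stage equation}
\begin{equation}\label{eq:stage}
 \int_\kC G\Bigl(\tau,h,v,Y,\,
   j^m\sys\bigl(x+h\psi(\tau,h,v,Y)\bigr)\Bigr)\,d\mu(\tau)=0
\end{equation}
for an unknown $Y\in\RR^\ell$, $\ell\ge5$, together with a point
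$Y^0\in\RR^\ell$. Here $\mu$ is a finite Borel measure on a compact metric
space $\kC$, and we require:
\begin{enumerate}
\item $G$ and $\psi$, with values in $\CC^\ell$ and $\CC^2$, are continuous
 on the product of $\kC$ with a complex neighborhood of
 $(h,v,Y,j^m\sys)=(0,e_1,Y^0,0)$, holomorphic for each $\tau$, and real for
 real arguments;
\item Equation~\eqref{eq:stage} holds at $(h,v,Y,\sys)=(0,e_1,Y^0,0)$, and
 its derivative in $Y$ is invertible there;
\item with $Y$ the solution near $Y^0$, the map
 $\Phi_h(x,z,v)=(x,z,v)+(Y_1,\ldots,Y_5)$ differs by $O(h^2)$ from the time
 $h$ flow of~\eqref{eq:LdA}, and equals that flow if $\sys=0$.
\end{enumerate}
\end{definition}

By the holomorphic implicit function theorem there is a $\delta_0>0$ such
that
\begin{equation}\label{eq:step}
 \Phi_h(x,z,v)=(x+hv+hr,\;z+ha,\;v+hf),
\end{equation}
where $r,a,f$ are bounded holomorphic functions of $(h,x,v,\sys)$ on the
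set where $|h|$, $|\operatorname{Im}x|$, $|v-e_1|$, and $\|\sys\|$ are less
than $\delta_0$, and the derivative of~\eqref{eq:stage} in $Y$ remains
invertible on that set. These functions vanish at $\sys=0$. At $h=0$ we
have $r=0$, and $a,f$ are the $\dot z,\dot v$ of~\eqref{eq:LdA}. The map
induced on $(x,v)$ is denoted $\varphi_h$, or $\varphi_h^\sys$.

\begin{remark}
Point masses in $\mu$ give the stage evaluations of Runge--Kutta methods
and their partitioned and multiderivative versions. Lebesgue measure gives
exact integrals along the curve segments $\tau\mapsto x+h\psi$, as in
Galerkin methods. Lagrange multipliers and intermediate steps are included
by enlarging $Y$. Taylor's formula with integral remainder accommodates
difference quotients. The main restriction is that the curve segments
depend on finitely many unknowns.
\end{remark}

\begin{definition}\label{def:symplectic}
A finite integrator is \emph{holonomically symplectic} if, for the systems
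$(V,0)$ with $V$ a small trigonometric polynomial,
\begin{enumerate}
\item\label{it:leaf} $\Phi_h$ preserves $z$; and
\item\label{it:form} there is a formal series of two forms
 $\Omega^V=dx_1\wedge dv_1+dx_2\wedge dv_2+O(h)$ on
 $\TT^2\times\{|v-e_1|<\delta_0\}$ such that
 $\varphi_h^*\Omega^V=\Omega^V$. Its coefficients are jointly smooth in
 $(x,v,V)$, for $V$ near $0$ in any finite dimensional space of
 trigonometric polynomials.
\end{enumerate}
\end{definition}

As emphasized in~\cite{CP}, there is no preferred identification of
discrete with continuous states. Item~\ref{it:form} allows for this. It
holds if the method is symplectic, and also if it becomes so after a formal
near-identity change of $(x,v)$ which depends smoothly on $V$. That change
need not converge or be finitely computable.

\begin{example}\label{ex:DLA}
Let $\mu$ be a probability measure on $[0,1]$, write $q^+=q+h(w,a)$, and set
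\[
 L_d(q,q^+)=h\int L\bigl(q+\tau h(w,a),(w,a)\bigr)\,d\mu,\qquad
 \kD_d=\Bigl\{a=\int A(x+\tau hw)\cdot w\,d\mu\Bigr\}.
\]
The usual schemes of~\cite{CM,MP} arise from one or two point masses.
Define $v$ and $v^+$ by equating their momenta with $-D_1L_d$ and $D_2L_d$
on $\kD_q$ and $\kD_{q^+}$. Then~\eqref{eq:DLA} amounts to the constraint
$\kD_d$ together with
\begin{align*}
 (\one+AA^\top)(x)\,v&=w+aA(x)
   +h\int(1-\tau)\bigl(\nabla V(x+\tau hw)+A(x)\bigr)\,d\mu,\\
 (\one+AA^\top)(x^+)\,v^+&=w+aA(x^+)
   -h\int\tau\bigl(\nabla V(x+\tau hw)+A(x^+)\bigr)\,d\mu.
\end{align*}
This is a finite integrator, with $Y=(q^+-q,v^+-v,w,a)$, after adjoining to
$[0,1]$ two unit point masses for the evaluations at $x$ and $x^+$. If
$A=0$, then $a=0$ and $L_d$ is a generating function of $\varphi_h$. So the
integrator is holonomically symplectic.
\end{example}

\begin{theorem}\label{thm:main}
There are nonempty open sets $\kU_\alpha\subset\kB$, defined for small
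$\alpha>0$, which consist of systems with nonintegrable constraints, shrink
to $0$ as $\alpha\to0$, and have the following property.

Let $\Phi$ be any holonomically symplectic finite integrator. Then there is
an integer $p\ge1$ such that, for all sufficiently small $\alpha$ and all
$\sys$ in an open dense subset of $\kU_\alpha$, there are constants
$\gamma\ne0$, $C>0$, $h_1>0$, and a nonempty open set $\kN\subset\kD$, for
which every orbit of $\Phi_h$ starting in $\kN$, with $0<h<h_1$, is defined
for all $n\ge0$ and satisfies $|v_n-e_1|\le\delta_0/2$ and
\begin{equation}\label{eq:drift}
 \bigl|E_n-E_0-\gamma h^pt_n\bigr|\le C\bigl(h+h^{p+1}t_n\bigr).
\end{equation}
Here $t_n=nh$ and $E_n=E(x_n,z_n,v_n)$. In particular $|E_n|\to\infty$ for
every sufficiently small $h$.
\end{theorem}

The kinetic energy remains bounded on these orbits: the discrete particle
climbs, or sinks, forever. The proof occupies
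Sections~\ref{sec:orbits}--\ref{sec:structures}.

\begin{corollary}\label{cor:main}
For $\Phi$ and $\sys$ as in Theorem~\ref{thm:main}:
\begin{enumerate}
\item there is no function $\tilde E=E+hE^{(1)}+\cdots+h^pE^{(p)}$, with
 smooth coefficients on $\{|v-e_1|<\delta_0\}\subset\kD$, such that
 $\tilde E\circ\Phi_h=\tilde E+O(h^{p+2})$ uniformly on compact sets;
\item $\Phi_h$ is not conjugate, by a formal near-identity change of
 $(x,z,v)$, to the time $h$ flow of a nonholonomic system with formal
 Lagrangian $L+O(h)$ and formal constraint distribution $\kD+O(h)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Follow an orbit from a fixed point of $\kN$ for
$n=\lfloor h^{-p-1}\rfloor$ steps. By~\eqref{eq:drift} it stays in a
compact set independent of $h$, and $E_n-E_0\to\gamma$ as $h\to0$. A
function $\tilde E$ would give $E_n-E_0=O(h)$. In the situation excluded by
the second statement, the modified Lagrangian would have a conserved
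energy, and its truncated pull back would be such a function.
\end{proof}

\section{Periodic orbits}\label{sec:orbits}

\subsection{Continuous periodic orbits}

A periodic orbit of the reduced equations is \emph{attracting} if three of
its four Floquet multipliers have modulus less than $1$.

\begin{lemma}\label{lem:attracting}
Let $\lambda=1+\alpha^4\cos x_1$, and define $\sys_\alpha$ by
\begin{align*}
 &A_1=\alpha^4\sin x_1+\alpha\sin x_2,\qquad A_2=\alpha(1-\cos x_1),\\
 &V=\tfrac12(\lambda^2-1)-\lambda A_2\sin x_2-2\alpha^4\cos x_2.
\end{align*}
For small $\alpha>0$, the curve $(x,v)=(te_1,e_1)$ is an attracting
periodic orbit of the reduced equations.
\end{lemma}

\begin{proof}
We have
$v\cdot DA\,v=\alpha^4v_1^2\cos x_1+\alpha(\cos x_2+\sin x_1)v_1v_2$. On
the curve, $1+v\cdot DA\,v=\lambda$ and $\nabla V=-\lambda A$. So it is a
solution, and $\delta x_1$ does not occur on the right of the variational
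equations. Put $\rho=(\delta x_2,\alpha^{-2}\delta v_2,\alpha\,\delta v_1)$.
The two components of the right side of the last equation
in~\eqref{eq:LdA} have variations
\[
 -\alpha(1-\sin t)\rho_1+O(\alpha^5|\rho|),\qquad
 -\alpha^4\Bigl(2\rho_1+(1-\cos t)\bigl((1+\sin t)\rho_2
   +2\rho_3\cos t\bigr)\Bigr).
\]
On the curve, $(\one+AA^\top)^{-1}$ has diagonal entries $1+O(\alpha^2)$
and off-diagonal entries $O(\alpha^5)$. Hence
$\dot\rho=\bigl(\alpha^2B(t)+O(\alpha^4)\bigr)\rho$, where $B$ is
$2\pi$-periodic, independent of $\alpha$, and has mean
\[
 \bar B=\begin{pmatrix}0&1&0\\-2&-1&1\\-1&0&0\end{pmatrix}.
\]
The monodromy is $\one+2\pi\alpha^2\bar B+O(\alpha^4)$. The characteristic
polynomial $s^3+s^2+2s+1$ of $\bar B$ has its roots in the open left half
plane, by the Routh--Hurwitz criterion, and the result follows.
\end{proof}

We will parametrize closed curves near this orbit as
\begin{equation}\label{eq:curve}
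 \Gamma(\theta)=\bigl(\theta e_1+ye_2+\xi(\theta),\;ue_1+\eta(\theta)\bigr),
 \qquad\theta\in\TT,\qquad\int_\TT\xi\,d\theta=0.
\end{equation}
Attracting orbits persist, and the mean of $\xi^\parallel$ can be removed
by a shift of time. So there is an open ball $\kU_\alpha$ about
$\sys_\alpha$, of radius less than $\alpha$, in which every $\sys$ has a
nonintegrable constraint and an attracting orbit $t\mapsto\Gamma(ut)$,
depending continuously on $\sys$, with $|u-1|$, $|y|$, $\|\xi\|_{C^1}$, and
$\|\eta\|_{C^1}$ less than $\alpha$. These are the sets of
Theorem~\ref{thm:main}. We write $u_0(\sys),y_0(\sys)$ for the values of
$u,y$ on this orbit.

\subsection{Discrete periodic orbits}

\emph{From here through Section~\ref{sec:structures}, $\Phi$ is a given
finite integrator.} A small system need not have a periodic orbit with
prescribed $u$ and $y$, but it acquires one after a constant is added to
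$A$.

\begin{lemma}\label{lem:circle}
For $(u,y,\sys)$ in a ball $\kO$ about $(1,0,0)$ there are formal series
$\xi,\eta,c$ such that the curve~\eqref{eq:curve} satisfies
\begin{equation}\label{eq:circle}
 \varphi_h^{\sys+c}\bigl(\Gamma(\theta)\bigr)=\Gamma(\theta+hu).
\end{equation}
They are unique among series whose leading terms lie in a fixed $C^1$
neighborhood of zero. Their coefficients are analytic on $\kO$, those of
$\xi,\eta$ with values in every $C^j(\TT)$. They vanish if $\sys=0$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:circle} is
\begin{equation}\label{eq:circle2}
 \frac{\xi(\theta+hu)-\xi(\theta)}h=\eta+r\circ\Gamma,\qquad
 \frac{\eta(\theta+hu)-\eta(\theta)}h=f\circ\Gamma,
\end{equation}
with $r,f$ evaluated for the system $\sys+c$. At $h=0$ these are the
reduced equations $u\xi'=\eta$, $u\eta'=f\circ\Gamma$. They have the zero
solution if $\sys=0$, and their linearization there is
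\begin{equation}\label{eq:iso}
 (\xi,\eta,c)\mapsto(u\xi'-\eta,\;u\eta'+c).
\end{equation}
This is an isomorphism from $C^1\times C^1\times\RR^2$, with $\xi$ of mean
zero, to $C^0\times C^0$: the second component determines $c$ and $\eta'$,
and the first then determines $\xi$ and the mean of $\eta$. The analytic
implicit function theorem gives the leading terms on a ball $\kO$, where
the linearization remains invertible. Each further coefficient solves this
same linearized equation, with a right side made from earlier coefficients
and their derivatives. At each step, analyticity in $C^j$ follows from the
differential equation by induction on $j$. The last statement follows from
uniqueness.
\end{proof}

\begin{definition}
The \emph{drift series} $\Delta=\sum_jh^j\Delta_j(u,y,\sys)$ is the mean
over $\TT$ of $a\circ\Gamma$, with $\Gamma,c$ from Lemma~\ref{lem:circle},
and with $a$ evaluated for the system $\sys+c$.
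\end{definition}

\begin{proposition}\label{prop:drift}
If some $\Delta_j$ is not identically zero on $\kO$, then the conclusion of
Theorem~\ref{thm:main} holds for $\Phi$, with $p$ the least such $j$.
\end{proposition}

\begin{proof}
The function $Q=(E\circ\Phi_h-E)/h$ is independent of $z$, and is $O(h)$
with its derivatives. Since $h(Q-a)$ is the increment under $\varphi_h$ of
the function $E-z$ of $(x,v)$, Equation~\eqref{eq:circle} shows that
$\Delta$ is also the mean of $Q\circ\Gamma$. Thus $p\ge1$.

Let $\alpha$ be small and $\sys\in\kU_\alpha$, and denote the leading terms
in Lemma~\ref{lem:circle} by $\Gamma_0,c_0$. By uniqueness, at
$(u_0(\sys),y_0(\sys),\sys)$ we have $c_0=0$, and $\Gamma_0$ is the
attracting orbit. We claim that $\partial c_0/\partial(u,y)$ is invertible
there. If $(\delta u,\delta y)$ is in its kernel, with corresponding
variation $\delta\Gamma$, then
$\delta\Gamma(u_0t)+t\,\delta u\,\Gamma_0'(u_0t)$ solves the variational
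equations. The multiplier $1$ is algebraically simple, so $\delta u=0$ and
$\delta\Gamma$ is a constant multiple of $\Gamma_0'$. The $x$ components of
these two functions have means $\delta y\,e_2$ and $e_1$, so $\delta y=0$,
as claimed.

Set $\gamma(\sys)=\Delta_p(u_0(\sys),y_0(\sys),\sys)$. Suppose $\gamma$
vanishes near some $\sys_*\in\kU_\alpha$. For $(u,y,\sys)$ near
$(u_0(\sys_*),y_0(\sys_*),\sys_*)$, put $\sys'=\sys+c_0(u,y,\sys)$. The
solution of~\eqref{eq:circle} for $(u,y,\sys')$ is $(\Gamma,c-c_0)$. By the
claim, $(u,y)=(u_0(\sys'),y_0(\sys'))$, and hence
$\Delta_p(u,y,\sys)=\gamma(\sys')=0$. By analyticity $\Delta_p$ vanishes on
$\kO$, a contradiction. So $\gamma\ne0$ on an open dense subset of
$\kU_\alpha$. Fix $\sys$ in that subset.

By the claim again, $c=0$ can be solved for formal series $u=u_0+O(h)$,
$y=y_0+O(h)$. This gives a formal invariant curve $\Gamma$ for $\sys$
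itself, on which $Q$ has mean $\gamma h^p+O(h^{p+1})$. The part of
$Q\circ\Gamma$ with mean zero equals
$\bigl(\zeta(\theta+hu)-\zeta(\theta)\bigr)/h$ for a periodic formal series
$\zeta=O(h)$, found by successive integrations. Truncating $\Gamma,u,\zeta$
after order $h^p$ gives smooth functions with
\begin{align}
 \varphi_h(\Gamma(\theta))&=\Gamma(\theta+hu)+O(h^{p+2}),\notag\\
 hQ(\Gamma(\theta))&=\gamma h^{p+1}+\zeta(\theta+hu)-\zeta(\theta)
   +O(h^{p+2}).\label{eq:coboundary}
\end{align}

The rest is the usual stability argument for discretized periodic orbits,
as in~\cite{Beyn}. Use coordinates $(x,v)=\Gamma(\theta)+(0,\rho)$, where
$\rho\in\RR^3$ displaces $(x_2,v_1,v_2)$. In these coordinates $\varphi_h$
is smooth in $(h,\theta,\rho)$ and is the identity at $h=0$, so it has the
form
\[
 \theta^+=\theta+hu+O\bigl(h|\rho|+h^{p+2}\bigr),\qquad
 \rho^+=\rho+hB(\theta)\rho+O\bigl(h|\rho|^2+h^2|\rho|+h^{p+2}\bigr).
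\]
The linear system $\dot\theta=u_0$, $\dot\rho=B(\theta)\rho$ has the three
stable multipliers of the orbit. Let $\|\rho\|_\theta^2$ be the integral of
$|\rho(t)|^2$ over $t\ge0$ along its solution from $(\theta,\rho)$. This is
a smooth periodic family of norms, and the derivative of
$\|\rho\|_\theta^2$ along solutions is $-|\rho|^2$. So there is a $\beta>0$
such that, for small $h$ and $\rho$,
\[
 \|\rho^+\|_{\theta^+}\le(1-\beta h)\|\rho\|_\theta+O(h^{p+2}).
\]
Thus the orbits which start in a fixed small neighborhood of $\Gamma_0$,
with any $z$, remain near $\Gamma_0$ and satisfy
$\rho_n=O(e^{-\beta t_n}+h^{p+1})$. Since $Q$ and $\zeta$ are $O(h)$ in
$C^1$, Equation~\eqref{eq:coboundary} gives
\[
 E_{n+1}-E_n=\gamma h^{p+1}+\zeta(\theta_{n+1})-\zeta(\theta_n)
   +O\bigl(h^2e^{-\beta t_n}+h^{p+2}\bigr).
\]
Summation gives~\eqref{eq:drift}.
\end{proof}

\section{Amplitudes}\label{sec:amplitudes}

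It remains to show that $\Delta$ is not zero. We do this by expanding in
$\sys$ at $\sys=0$.

\subsection{Recursion}

A \emph{mode} is a function $\sys_je^{ik_j\cdot x}$, with $\sys_j\in\CC^3$
and \emph{wave vector} $k_j\in\CC^2$. It is a \emph{potential mode} if
$\sys_j=(1,0)$, and a \emph{constraint mode} if $\sys_j=(0,b)$,
$b\in\CC^2$. Given a finite set $I$ of modes, take commuting variables
$\epsilon_j$ with $\epsilon_j^2=0$, and put
\begin{equation}\label{eq:modes}
 \sys=\sum_{j\in I}\epsilon_j\sys_je^{ik_j\cdot x},\qquad
 \epsilon_T=\prod_{j\in T}\epsilon_j,\qquad
 k_T=\sum_{j\in T}k_j\quad(T\subseteq I).
\end{equation}
We regard $k=(k_j)_{j\in I}$ as variable. For this $\sys$, the stage
equation is interpreted by a finite Taylor expansion in the $\epsilon_j$.
For integer wave vectors, its solution gives the complexified multilinear
Taylor coefficients of $\Phi$ at $\sys=0$.

\begin{example}
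Take the trapezoidal rule in Example~\ref{ex:DLA}, with
$V=\epsilon_1e^{i(\kappa x_1+x_2)}$ and $A=\epsilon_2e^{-i\kappa x_1}e_2$.
Terms quadratic in $A$ vanish, and the method is
\begin{align*}
 &x_{n+1}-2x_n+x_{n-1}=-h^2(\nabla V+A)(x_n),\\
 &z_{n+1}-z_n=\tfrac12\bigl(A(x_n)+A(x_{n+1})\bigr)\cdot(x_{n+1}-x_n).
\end{align*}
Put $D=4h^{-2}\sin^2(h\kappa/2)$. At $(u,y)=(1,0)$ one finds
\[
 \xi=\frac{i\epsilon_1e^{i\kappa\theta}(\kappa,1)
      +\epsilon_2e^{-i\kappa\theta}e_2}D,\qquad
 c^\parallel=\epsilon_1\epsilon_2\frac\kappa D,\qquad
 \Delta=\epsilon_1\epsilon_2\frac{\kappa-h^{-1}\sin h\kappa}D.
\]
That $\Delta\ne0$ can be seen from its leading coefficient $\kappa h^2/6$,
which a better method would remove. It can also be seen from its double
pole at $h\kappa=2\pi$, and this is the argument that generalizes.
\end{example}

Let $\kH$ be the ring of holomorphic functions of $(h,v,k)$, for
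$|h|<\delta_0$, $|v-e_1|<\delta_0$, and \emph{all} complex $k$, whose
Taylor coefficients in $h$ are polynomials in $k$ with coefficients
holomorphic in $v$.

\begin{lemma}\label{lem:symbols}
For the system~\eqref{eq:modes},
$(r,f,a)=\sum_{T\ne\emptyset}\epsilon_T(r_T,f_T,a_T)e^{ik_T\cdot x}$. The
entries of $r_T,f_T,a_T$ belong to $\kH$, and depend only on the modes in
$T$, linearly in each $\sys_j$, $j\in T$.
\end{lemma}

\begin{proof}
In~\eqref{eq:stage}, $x$ and $\epsilon_j$ occur only through the products
$\epsilon_je^{ik_j\cdot x}$. So
$Y=\sum_T\epsilon_TY_Te^{ik_T\cdot x}$, where $Y_\emptyset(h,v)$ is the
solution for $\sys=0$. Let $\psi_\emptyset=\psi(\tau,h,v,Y_\emptyset)$.
Take the coefficient of $\epsilon_T$ in~\eqref{eq:stage}, and multiply by
the inverse of the derivative in $Y$ at $Y_\emptyset$, which is independent
of $k$. This expresses $Y_T$ as a finite sum of terms
\begin{equation}\label{eq:terms}
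 \Pi\int_\kC g(\tau,h,v)\,e^{ihk_U\cdot\psi_\emptyset}\,d\mu(\tau),
 \qquad U\subseteq T.
\end{equation}
Here $g$ is continuous, and holomorphic in $(h,v)$. The factor $\Pi$ is a
monomial in the $k_j$, $j\in U$, times a product of components of $Y_{T'}$,
one for each block $T'$ of a partition of $T\setminus U$ into proper
subsets of $T$. By induction the entries of $Y_T$ are in $\kH$. At $h=0$,
the first five are polynomials in $k$ which vanish for integer $k$, by
consistency. So they are divisible by $h$ in $\kH$.
\end{proof}

We next try to conjugate $\varphi_h$ to the free map
$\varphi_h^0(\phi,\omega)=(\phi+h\omega,\omega)$. Put
\begin{align*}
 &K(\phi,\omega)=(\phi,\omega)+\sum_{\emptyset\ne T\subsetneq I}
   \epsilon_T(\xi_T,\eta_T)e^{ik_T\cdot\phi},\qquad
 d_T=\frac{e^{ihk_T\cdot\omega}-1}h,\\
 &(r,f,a)\circ K=\sum_{\emptyset\ne T\subseteq I}
   \epsilon_T(R_T,F_T,W_T)e^{ik_T\cdot\phi}.
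\end{align*}
Since $r,f,a$ vanish at $\sys=0$, the coefficients $R_T,F_T,W_T$ involve
$\xi_U,\eta_U$ only for $U\subsetneq T$. The coefficient of $\epsilon_T$ in
$\varphi_h\circ K=K\circ\varphi_h^0$ is
\begin{equation}\label{eq:recursion}
 d_T\,\eta_T=F_T,\qquad d_T\,\xi_T=\eta_T+R_T.
\end{equation}
We define $\xi_T,\eta_T$ recursively by these equations, for $T\ne I$, and
call $R_T,F_T,W_T$ the \emph{amplitudes} of $T$. They depend only on the
modes in $T$. They are polynomials in the $1/d_U$,
$\emptyset\ne U\subsetneq T$, with coefficients in $\kH$, where $v=\omega$.
By construction,
\begin{equation}\label{eq:normal}
 \varphi_h\circ K=K\circ\varphi_h^0\circ(\operatorname{id}+h\epsilon_I\Xi),
 \qquad \Xi=e^{ik_I\cdot\phi}(R_I-hF_I,\;F_I).
\end{equation}
\emph{Unless $\omega$ is being varied, amplitudes and their derivatives are
evaluated at $\omega=e_1$.}

Call $k$ \emph{admissible} if all $k_j$ are in $\ZZ^2$, $k_I^\parallel=0$,
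and $k_U^\parallel\ne0$ for every nonempty $U\subsetneq I$. Then
$d_U=ik_U^\parallel+O(h)$, so $K$ and the amplitudes are convergent power
series in $h$, for $\omega$ near $e_1$. The next lemma passes from these
series to a fixed time step and arbitrarily large wave vectors.

\begin{lemma}\label{lem:continuation}
Let $g$ be a polynomial in the $1/d_U$, $\emptyset\ne U\subsetneq I$, in
elements of $\kH$, and in functions of $h$ holomorphic for
$|h|<h_0\le\delta_0$. Suppose that, at $\omega=e_1$, the series of $g$ in
$h$ vanishes for every admissible $k$. Then, for each $0<h<h_0$, $g$
vanishes as a meromorphic function on the complex hyperplane
$k_I^\parallel=0$.
\end{lemma}

\begin{proof}
Multiply $g$ by a power of $\prod d_U$ to clear denominators. The result is
holomorphic for $|h|<h_0$ and all $k$, and its Taylor coefficients in $h$
are polynomials in $k$. They vanish at the admissible points. These are the
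lattice points of the hyperplane outside finitely many proper subspaces, so
they are Zariski dense in it. Finally, no $d_U$ vanishes identically on the
hyperplane.
\end{proof}

\subsection{Factorization}

Fix a small $h>0$, and let $\Lambda=(2\pi/h)\ZZ$. At $\omega=e_1$, the
divisor $d_T$ vanishes exactly if $k_T^\parallel\in\Lambda$. The wave
$e^{ik_T\cdot\phi}$ is then constant along the discrete free motion, and a
displacement proportional to it acts as a translation. This determines the
leading poles of the amplitudes.

\begin{lemma}\label{lem:factor}
Let $I$ be the disjoint union of nonempty sets $S$ and $T$. Suppose that
$k_S^\parallel,k_T^\parallel\in\Lambda$, and that
$k_U^\parallel\notin\Lambda$ for all other nonempty $U\subsetneq I$. Add
$te_1$ to one wave vector of $S$, and subtract it from one wave vector of
$T$. Then, as $t\to0$, for $Z$ any of $R,F,W$, and any $w\in\CC^2$,
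\begin{align}
 Z_I&=-\frac i{t^2}\Bigl((k_T\cdot F_S)Z_T+(k_S\cdot F_T)Z_S\Bigr)
    +O(t^{-1}),\label{eq:double}\\
 (\partial_\omega F_I)w&=\frac{2i}{t^3}\Bigl((k_T\cdot F_S)(k_S\cdot w)F_T
    -(k_S\cdot F_T)(k_T\cdot w)F_S\Bigr)+O(t^{-2}),\label{eq:triple}
\end{align}
where the coefficients on the right are evaluated at $t=0$.
\end{lemma}

\begin{proof}
Work in a neighborhood of the given point $(k,e_1)$ in the variables
$(k,\omega)$. Regard $\xi_S,\eta_S,\xi_T,\eta_T$ as free, and
impose~\eqref{eq:recursion} for the other nonempty proper subsets, whose
divisors do not vanish. Then $Z_I$ is a polynomial in the free variables,
with holomorphic coefficients. It is affine, because each of its terms uses
each mode exactly once and contains a coefficient of $r$, $f$, or $a$,
which uses at least one mode. The amplitudes of $S$ and $T$ are holomorphic
and do not involve the free variables.

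Suppose $d_S=0$, and let $b\in\CC^2$. The substitution
$\phi\mapsto\phi+\epsilon_Se^{ik_S\cdot\phi}b$ commutes with
$\phi\mapsto\phi+h\omega$. The imposed equations say that
$\varphi_h\circ K-K\circ\varphi_h^0$ contains only the monomials
$\epsilon_S,\epsilon_T,\epsilon_I$, and this remains true after making the
substitution in $K$. Any resulting $\epsilon_I$ term of $K$ may be dropped,
since it does not affect $(r,f,a)\circ K$. The substitution adds $b$ to
$\xi_S$, leaves the other free variables unchanged, and adds
$i(k_T\cdot b)Z_T$ to $Z_I$. So the part of $Z_I$ linear in $\xi_S$ is
$i(k_T\cdot\xi_S)Z_T$ on the hypersurface $d_S=0$. The differential of
$d_S$ is nonzero, so, off the hypersurface, the discrepancy is divisible by
$d_S$. The same holds with $S$ and $T$ exchanged.

Now substitute $\eta_S=F_S/d_S$ and $\xi_S=F_S/d_S^2+R_S/d_S$, and likewise
for $T$. This gives
\[
 Z_I=\frac{i(k_T\cdot F_S)Z_T}{d_S^2}+\frac{i(k_S\cdot F_T)Z_S}{d_T^2}
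     +\frac{g_1}{d_S}+\frac{g_2}{d_T},
\]
with $g_1,g_2$ holomorphic in $(k,\omega)$. Along the given path,
$d_S=it+O(t^2)$, $d_T=-it+O(t^2)$, $\partial_\omega d_S=ik_S+O(t)$, and
$\partial_\omega d_T=ik_T+O(t)$. Both formulas follow.
\end{proof}

\subsection{Aliasing}

\begin{definition}
A nonempty set $S$ of potential modes \emph{aliases at}
$\kappa\in\Lambda\setminus\{0\}$ if the meromorphic function $F_S$ is not
identically zero on the hyperplane $k_S^\parallel=\kappa$.
\end{definition}

Thus an oscillating force is mistaken by the integrator for a steady one.
Since the integrator is real, $F_S(-\bar k)=\overline{F_S(k)}$. So $S$
aliases at $\kappa$ if and only if it aliases at $-\kappa$.

\begin{proposition}\label{prop:alias}
For every sufficiently small $h>0$, some set of one or two potential modes
aliases at some $\kappa\in\Lambda\setminus\{0\}$.
\end{proposition}

\begin{proof}
Suppose not. Let $I=\{1,2\}$ consist of potential modes with
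$k_j=(\kappa_j,1)$, and put $J(\kappa_1,\kappa_2)=F_I^\perp$. This is
holomorphic for $\kappa_1,\kappa_2\notin\Lambda$, and by assumption it
vanishes if $\kappa_1+\kappa_2\in\Lambda\setminus\{0\}$. For a single mode
with wave vector $e_2$, consistency gives $F_{\{j\}}=-ie_2+O(h)$. So,
by~\eqref{eq:double}, $J(\kappa,-\kappa)$ has a double pole at $\kappa=0$,
with coefficient $2i+O(h)\ne0$. At the other points of $\Lambda$ its poles
are at most simple, because single modes do not alias.

Call a function of $(\kappa_1,\kappa_2)$ \emph{separable} if it is a finite
sum of products $g_1(\kappa_1)g_2(\kappa_2)$. Abbreviating $\{j\}$ to $j$,
\[
 F_I=f_I+i(k_1\cdot\xi_2)f_1+(\partial_vf_1)\eta_2
        +i(k_2\cdot\xi_1)f_2+(\partial_vf_2)\eta_1.
\]
All terms after the first are separable. So are the
terms~\eqref{eq:terms} of $f_I$ with $U\ne I$. Each term with $U=I$ is a
monomial times a function of $\kappa_1+\kappa_2$. Hence, for some $n$,
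\[
 J=(\text{separable})+\sum_{j=0}^{n-1}\kappa_1^{\,j}H_j(\kappa_1+\kappa_2).
\]
Put $\nu=2\pi/h$, and take the $n$th difference in the direction
$(\nu,-\nu)$:
\[
 \tilde J(\kappa_1,\kappa_2)=\sum_{j=0}^n(-1)^j\binom nj
   J(\kappa_1+j\nu,\kappa_2-j\nu).
\]
This removes the $H_j$, so $\tilde J$ is separable. It still vanishes if
$\kappa_1+\kappa_2\in\Lambda\setminus\{0\}$. Also $\tilde J(\kappa,-\kappa)$
has a double pole at $0$, which comes only from $j=0$, so it has at most
countably many zeros. Choose $\kappa\notin\Lambda$ such that
$\kappa+\Lambda$ contains none of them. The infinite matrix
\[
 \bigl(\tilde J(\kappa+j\nu,\,-\kappa-l\nu)\bigr)_{j,l\in\ZZ}
\]
is then diagonal, with no zero on its diagonal. But it has finite rank,
because $\tilde J$ is separable. This is a contradiction.
\end{proof}

\section{Structures of aliased forces}\label{sec:structures}

Given disjoint nonempty sets $S,T$ of modes and
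$\kappa\in\Lambda\setminus\{0\}$, let
\[
 \Pi_{S,T}=\{k:\ k_S^\parallel=\kappa,\ k_T^\parallel=-\kappa\}.
\]
This is a complex affine space, so its meromorphic functions form a field.
Lemma~\ref{lem:factor} applies, with $I=S\cup T$, on an open dense subset
of it, and the paths of that lemma lie in the hyperplane
$k_I^\parallel=0$.

\subsection{Symplectic}

Symplecticity forces the aliased forces to be gradients, with respect to a
modified mass matrix.

\begin{proposition}\label{prop:symplectic}
Suppose $\Phi$ is holonomically symplectic. Then there is a matrix
$M(h)=\one+O(h)$, holomorphic near $h=0$, such that the following holds for
all sufficiently small $h>0$. If $S$ aliases at $\kappa$, then
\[
 F_S=g_S\,M^{-1}k_S\qquad\text{on }k_S^\parallel=\kappa,
\]
where $g_S$ is a scalar meromorphic function, not identically zero.
\end{proposition}

\begin{proof}
Let $\Omega^0$ be the form of Definition~\ref{def:symplectic} for $V=0$,
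and let $\kL_0$ be the Lie derivative along $v\cdot\partial_x$. Invariance
says that $(e^{h\kL_0}-1)\Omega^0=0$, so $\kL_0\Omega^0=0$. On the Fourier
mode $e^{il\cdot x}$, the operator $\kL_0$ is $il\cdot v$ plus the
nilpotent derivation $dx_j\mapsto dv_j$. For $l\ne0$ this is invertible for
a dense set of $v$. Therefore $\Omega^0$ is independent of $x$, and then
$\kL_0\Omega^0=0$ excludes a term in $dx_1\wedge dx_2$. Thus
\[
 \Omega^0=\sum_{j,l}M_{jl}(v)\,dx_j\wedge dv_l+N(v)\,dv_1\wedge dv_2,
 \qquad M=\one+O(h),
\]
with $M$ and $N$ formal series.

Let $I$ be a set of potential modes with $k$ admissible. Define $\Omega^V$
for~\eqref{eq:modes} by Taylor expansion in $V$ and complex multilinearity,
and let $\Theta$ be the coefficient of $\epsilon_I$ in $K^*\Omega^V$. It is
periodic in $\phi$. By invariance and~\eqref{eq:normal},
\begin{equation}\label{eq:form}
 (\varphi_h^0)^*\Theta-\Theta+h\kL_\Xi\Omega^0=0.
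\end{equation}
Evaluate this at $(\phi,\omega)=(\theta e_1,e_1)$ on the bivector
$(w,0)\wedge(0,w)$, which is fixed by the derivative of $\varphi_h^0$. The
first two terms have the same mean over $\theta\in\TT$. The third is
independent of $\theta$, since $k_I^\parallel=0$. Hence it vanishes, that
is,
\begin{equation}\label{eq:helmholtz}
 w\cdot M(\partial_\omega F_I)w+w\cdot(DM\,F_I)w
 +i(k_I\cdot w)\Bigl((R_I-hF_I)\cdot Mw+N\det(F_I,w)\Bigr)=0.
\end{equation}

The thirteen entries of $M,DM,N$ at $e_1$ are formal series, possibly
divergent. As $I$, $k$, and $w$ vary, \eqref{eq:helmholtz} is a homogeneous
linear system for these entries, with convergent coefficients. By Gaussian
elimination over the field of convergent Laurent series, its space of
formal Laurent solutions has a basis of convergent ones. Expand the given
solution in this basis, and truncate the coefficients at a sufficiently
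high order. The result is a convergent solution, equal to the given one
modulo $h$. From now on, $M,DM,N$ denote this solution, which is the same
for all $I$. By Lemma~\ref{lem:continuation}, \eqref{eq:helmholtz} holds on
the whole hyperplane $k_I^\parallel=0$, for each small $h>0$.

Let $S$ alias at $\kappa$, and let $T$ be a disjoint copy of $S$, so that
$T$ aliases at $-\kappa$. Apply Lemma~\ref{lem:factor} to
\eqref{eq:helmholtz} with $I=S\cup T$. Only the first term can have a
triple pole, so, on $\Pi_{S,T}$ and for all $w$,
\[
 (k_T\cdot F_S)(k_S\cdot w)(w\cdot MF_T)
 =(k_S\cdot F_T)(k_T\cdot w)(w\cdot MF_S).
\]
Take $w=(-k_S^\perp,\kappa)$, so that the left side is zero. On the right,
$k_T\cdot w=\kappa(k_S^\perp+k_T^\perp)$ is not identically zero. Neither
is $k_S\cdot F_T=\kappa F_T^\parallel+k_S^\perp F_T^\perp$, since $F_T$ is
nonzero and independent of $k_S^\perp$. Therefore $w\cdot MF_S=0$, which
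says that $MF_S$ is a multiple of $k_S$.
\end{proof}

\subsection{Energy}

Let $r_c,f_c,a_c$ be the derivatives in $c$, at $c=0$ and $v=e_1$, of
$r,f,a$ for the constant system $(0,c)$. They are linear maps which depend
only on $h$. By~\eqref{eq:LdA}, $f_c=-\one+O(h)$ and
$a_c=e_1^\top+O(h)$. Define $\hat e=e_1+O(h)$ and the \emph{power
amplitudes} $P_T$ by
\[
 \hat e^\top=-a_cf_c^{-1},\qquad P_T=W_T+\hat e\cdot F_T.
\]
By linearity, \eqref{eq:double} also holds for $Z=P$.

\begin{proposition}\label{prop:energy}
Suppose that every $\Delta_j$ vanishes on $\kO$. Then, for all sufficiently
small $h>0$, all $\kappa\in\Lambda\setminus\{0\}$, and all disjoint
nonempty sets $S,T$ of modes, $F_T^\perp P_S=0$ on $\Pi_{S,T}$.
\end{proposition}

\begin{proof}
Let $I$ be any set of modes, with $k$ admissible. Expand the solution of
Lemma~\ref{lem:circle} at $(u,y)=(1,0)$ in the system~\eqref{eq:modes}. The
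result solves~\eqref{eq:circle2} and vanishes modulo the $\epsilon_j$. It
is the only such solution, by the invertibility of~\eqref{eq:iso} and
induction on the degrees in the $\epsilon_j$ and in $h$.
By~\eqref{eq:recursion} it is therefore
\[
 \Gamma(\theta)=K(\theta e_1,e_1)+\epsilon_I(0,\eta_I),\qquad
 c=\epsilon_Ic_I,
\]
where the constants $c_I,\eta_I$ are determined by the coefficient of
$\epsilon_I$ in~\eqref{eq:circle2}:
\[
 F_I+f_cc_I=0,\qquad\eta_I+R_I+r_cc_I=0.
\]
The mean of $a\circ\Gamma$ is $\epsilon_I(W_I+a_cc_I)=\epsilon_IP_I$. So
the hypothesis and Lemma~\ref{lem:continuation} give, for each small $h>0$,
\begin{equation}\label{eq:P}
 P_I=0\qquad\text{on }k_I^\parallel=0.
\end{equation}
Taking $I=S\cup T$, the double pole~\eqref{eq:double} gives
\begin{equation}\label{eq:two}
 (k_T\cdot F_S)P_T+(k_S\cdot F_T)P_S=0\qquad\text{on }\Pi_{S,T},
\end{equation}
for every choice of $S$ and $T$.

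Now fix a point of $\Pi_{S,T}$ at which Lemma~\ref{lem:factor} applies and
$k_S^\perp+k_T^\perp\ne0$, so that $k_S$ and $k_T$ are linearly
independent. Such points are dense. Introduce one more mode, labeled $0$,
which is a constraint mode $(0,b)e^{ik_0\cdot x}$ with $k_0=\lambda e_2$.
By~\eqref{eq:P}, $P_0=0$. At $\lambda=0$ the linear map $b\mapsto F_0$ is
$f_c$. So we may fix a small $\lambda\ne0$ for which it is invertible.

Let $T'=T\cup\{0\}$. Add $te_1$ to $k_0$ and subtract it from one wave
vector of $T$. For small $t\ne0$ this gives points of $\Pi_{S,T'}$ at which
the amplitudes of $S$ and $T'$ are holomorphic, so~\eqref{eq:two} holds
there for the pair $S,T'$. Lemma~\ref{lem:factor}, for the partition of
$T'$ into $\{0\}$ and $T$, gives
\[
 it^2P_{T'}\to(k_T\cdot F_0)P_T,\qquad
 it^2F_{T'}\to(k_T\cdot F_0)F_T+(k_0\cdot F_T)F_0.
\]
The limit of~\eqref{eq:two} for $S,T'$, multiplied by $it^2$, is therefore
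\[
 \bigl((k_T+k_0)\cdot F_S\bigr)(k_T\cdot F_0)P_T
 +\bigl((k_T\cdot F_0)(k_S\cdot F_T)
 +(k_0\cdot F_T)(k_S\cdot F_0)\bigr)P_S=0.
\]
Subtracting $k_T\cdot F_0$ times~\eqref{eq:two} for $S,T$ leaves
\[
 \lambda\bigl(F_S^\perp P_T\,k_T+F_T^\perp P_S\,k_S\bigr)\cdot F_0=0.
\]
Since $F_0$ is arbitrary and $k_S,k_T$ are independent, $F_T^\perp P_S=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:drift}, it suffices to show that some $\Delta_j$
is not identically zero. Suppose they all vanish, and fix a sufficiently
small $h>0$. By Proposition~\ref{prop:alias}, some set $S$ of potential
modes aliases at some $\kappa\ne0$. A disjoint copy $T$ aliases at
$-\kappa$. By Item~\ref{it:leaf} of Definition~\ref{def:symplectic}, the
coefficients $a_U$, $U\subseteq S$, vanish for integer wave vectors. They
belong to $\kH$, so they vanish identically, and $W_S=0$.
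Propositions~\ref{prop:symplectic} and~\ref{prop:energy} now give
\[
 0=F_T^\perp P_S
  =g_S\,g_T\,\bigl(e_2\cdot M^{-1}k_T\bigr)\bigl(\hat e\cdot M^{-1}k_S\bigr)
 \qquad\text{on }\Pi_{S,T}.
\]
The first two factors are not identically zero. The third is affine in
$k_T^\perp$, with slope $1+O(h)$. The fourth equals $\kappa(1+O(h))$ at
$k_S^\perp=0$. So the product is not identically zero, a contradiction.
\end{proof}

\section{Concluding remarks}

Finiteness and both items of Definition~\ref{def:symplectic} are needed in
Theorem~\ref{thm:main}. The exact flow conserves energy and satisfies both
items, but it is not finite. If each step of Example~\ref{ex:DLA} is
followed by a rescaling of $v$ which restores the energy, the result is a
finite integrator which satisfies Item~\ref{it:leaf}. If the energy is
instead restored by resetting $z$, the result is a finite integrator which
satisfies Item~\ref{it:form}, but which moves off the leaves of the
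holonomic constraint.

The step size resonances of Section~\ref{sec:amplitudes} are only a device
of the proof. The systems of Theorem~\ref{thm:main} are fixed and analytic,
and the drift persists as $h\to0$. If the method has order $q$, then the
function $Q$ of Proposition~\ref{prop:drift} is $O(h^q)$, so $p\ge q$.
Higher order thus slows the drift, but does not remove it. Neither do
reversibility, nonclosed discrete one forms, or other choices of the
discrete constraint and its reaction forces, so long as the method remains
finite and holonomically symplectic.

The theorem concerns one-step methods with a fixed time step, which are
analytic and translation invariant. It says nothing about multistep or
adaptive methods, and it is consistent with near conservation of energy on
special systems, such as the reversible integrable ones of~\cite{MV}. For
a general purpose finite integrator, it shows that one has to choose
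between symplecticity in the holonomic case and freedom from energy drift
in the nonholonomic case.

\end{document}
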